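\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\id}{\mathrm{id}}

\title[Cone Conditions and Covering Degrees]{Pointwise Cone Conditions and Covering Degrees for Normally Hyperbolic Invariant Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a $C^1$ map, not necessarily invertible, on a disc bundle over a closed manifold. We assume the boundary conditions of an isolating block and the invariance of two cone fields under the derivative. We use no homotopies, no conditions on pairs of points and no bound on the size of the cones. Two covering degrees then decide what the block contains. If the cones are expanded, the orbits in the block form a bundle over the base, and the invariant set is a normally hyperbolic manifold exactly when both degrees are one. Without expansion we give a necessary and sufficient condition for a $C^1$ invariant section. We also show that the cone conditions of Capi\'nski and Zgliczy\'nski do not by themselves imply normal hyperbolicity. For the rotating H\'enon map we find the optimal range of the forcing, uniformly in the frequency.
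\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide when an isolating block with invariant cones contains an invariant manifold, and to describe what it contains otherwise. The block $D$ is a bundle of products of two discs over a closed connected manifold $\Lambda$. The map $f$ is $C^1$ and need not be invertible or close to a map with a known invariant manifold. We assume that the exit set of $D$ is mapped out of $D$, that the image of $D$ misses the entry set, and that the derivative strictly preserves two cone fields. These assumptions are checked one point at a time. They determine two integers $d_u,d_s$, found by counting solutions of an equation over a single point of $\Lambda$.

There are three main results. 1) If the cones are expanded along the invariant set, then the orbits in $D$ form a bundle over $\Lambda$ with fibre $\{1,\dots,d_u\}^{\mathbb N}\times\{1,\dots,d_s\}^{\mathbb N}$. The invariant set is a normally hyperbolic invariant manifold (NHIM) if and only if $d_u=d_s=1$ (Theorem \ref{th:main}). 2) With no expansion at all, and for cones whose shape is constant along the fibres, a condition on fundamental groups is necessary and sufficient for an invariant section, which can then be taken $C^1$. The condition always holds for simply connected $\Lambda$ (Theorem \ref{th:norates}). 3) Every connected NHIM of a diffeomorphism satisfies the assumptions in 1), so they characterise normal hyperbolicity (Theorem \ref{th:converse}).

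Our starting point is the theorem of Capi\'nski and Zgliczy\'nski \cite{CZ11}. It gives a continuous invariant section for a homeomorphism. It needs covering homotopies and cone inequalities for pairs of points, for both $f$ and $f^{-1}$, and each cone must fit inside one chart. Its authors expected these assumptions to imply normal hyperbolicity. As stated they do not: Theorem \ref{th:counter} gives a real analytic counterexample. Theorem \ref{th:main} confirms the expectation for a cone field whose inequalities are strict for the derivative, and removes the homotopies, the charts and the inverse map.

The strongest non-perturbative result of this kind known to us is \cite{CZ15}. It treats non-invertible $C^{k+1}$ maps and yields $C^k$ manifolds with their fibrations. It keeps the homotopies, the smallness of the cones and a backward condition on pairs of points, and it adds rate conditions which compare suprema and infima over the whole block. We need none of these, and we obtain $C^1$ manifolds from $C^1$ maps. Berger and Bounemoura \cite{BB} use pointwise cones without rates, for embeddings close to one that already has an invariant manifold. Theorem \ref{th:norates} is a non-perturbative and non-invertible counterpart of their result. Approximately invariant manifolds are treated in \cite{BLZ}. Without cones one still gets invariant sets which project onto $\Lambda$ or carry its cohomology \cite{Fl,CK,SC}, but these need not be manifolds.

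We borrow several ideas. The use of discs and the Brouwer degree comes from \cite{CZ11}. The use of Schauder's theorem, followed by a cone argument for smoothness, comes from \cite{BB}. That invariant cones give a dominated splitting is classical, see \cite{Ne}. The alternative between a torus and a solenoid according to a degree appears in \cite{ST}. The description of orbits through covering correspondences is close in spirit to the hyperbolic theory of \cite{IS}, and laminations are built from blocks for specific systems in \cite{KZZ}.

Our results have limits. We need a differentiable map and a single cone field, whereas \cite{CZ11} allows non-differentiable homeomorphisms and cones that change with the chart. We obtain higher smoothness and fibrations only for diffeomorphisms, by passing to the classical theory.

Section \ref{sec:prel} fixes notation. Section \ref{sec:ch} introduces cones, discs and graphs. The main theorems are proved in Section \ref{sec:main}, and Section \ref{sec:ver} explains how to check their assumptions. Section \ref{sec:class} contains the converse theorem and the counterexample. In Section \ref{sec:henon} we extend the range for the rotating H\'enon map from $\varepsilon\le 1/2$, obtained in \cite{CZ11}, to the optimal $|\varepsilon|<353/272$. Section \ref{sec:aux} lists the standard tools that we use.

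\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $Tf$ for the derivative of $f$. For a linear map $A$, the numbers $\|A\|$ and $\|A\|_m$ are the maximum and the minimum of $|Av|$ over unit vectors. We put $\Sigma_k=\{1,\dots,k\}^{\mathbb N}$. This is a point for $k=1$ and a Cantor set for $k\ge2$.

\begin{definition}\label{def:nhim}
A closed $C^1$ submanifold $K$ of $M$ is a \emph{NHIM} of a $C^1$ map $f$ if $f|K$ is a diffeomorphism of $K$ and the following holds. There is a continuous splitting $TM|_K=E^u\oplus TK\oplus E^s$ with $Tf(E^u)=E^u$ and $Tf(E^s)\subset E^s$, and there is $n\geq1$ such that at every point of $K$
\begin{equation}\label{eq:nh}
\|Tf^n|E^s\|<\min(1,\|Tf^n|TK\|_m),\qquad \|Tf^n|E^u\|_m>\max(1,\|Tf^n|TK\|).
\end{equation}
\end{definition}

\subsection{Vector bundles}
Throughout, $\Lambda$ is a smooth closed connected Riemannian manifold of dimension $c$. The bundles $\xi_u,\xi_s$ over $\Lambda$ are smooth and Euclidean, have ranks $u,s\ge0$, and carry metric connections $\nabla$. No orientability is assumed. We put $E=\xi_u\oplus\xi_s$, with projection $p:E\to\Lambda$, and write points as $z=(\theta,x,y)$. The connections split a tangent vector as
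\[
v=(v_\theta,v_x,v_y)\in T_\theta\Lambda\oplus\xi_{u,\theta}\oplus\xi_{s,\theta},
\]
which also defines $|v|$. For the velocity of a curve, $v_x$ is the covariant derivative of $x$. In particular the derivative of $|x|^2$ along $v$ is $2\langle x,v_x\rangle$. For trivial bundles these are the usual coordinates.

\section{Central hyperbolic sets, cones and discs}\label{sec:ch}

\subsection{Central hyperbolic sets with cones}
Following \cite{CZ11}, we call $D=\{|x|\le1,\ |y|\le1\}\subset E$ a \emph{ch-set}. Its exit and entry sets are $D^-=D\cap\{|x|=1\}$ and $D^+=D\cap\{|y|=1\}$. We denote the unit disc bundles of $\xi_s$ and $\xi_u$ by $D^{cs}$ and $D^{cu}$. The projections onto them are $\pi_{cs}(z)=(\theta,y)$ and $\pi_{cu}(z)=(\theta,x)$.

The \emph{dual} of a statement is obtained by exchanging $u$ with $s$, $x$ with $y$, and $D^-$ with $D^+$.

A \emph{cone field} is a closed set $C\subset TE|_D$ which contains the zero vectors and is invariant under multiplication by real numbers. We write $C^\circ$ for its interior in $TE|_D$ with the zero vectors removed.

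\begin{definition}
A \emph{ch-set with cones} is $D$ together with cone fields $C^u,C^s$ which satisfy the following conditions and their duals.
\begin{itemize}
\item[(C1)] Every nonzero vector $(0,v_x,0)$ lies in $(C^u)^\circ$.
\item[(C2)] If $v\in C^u$ and $v_x=0$, then $v=0$.
\item[(C3)] If $v\in C^u$ and $t\ge1$, then $(v_\theta,tv_x,v_y)\in C^u$.
\item[(C4)] Every vector with $v_\theta=0$ lies in $C^u\cup C^s$.
\end{itemize}
The cones are \emph{standard} if $C^u=\{\|(v_\theta,v_y)\|\le\|v_x\|\}$, and dually for $C^s$, for some norms which depend only on $\theta$ and do so continuously.
\end{definition}

The cones may overlap and may be as wide as we like. A curve tangent to $C^u$ can wind around $\Lambda$ many times.

\subsection{Discs and graphs}
The discs below replace the horizontal and vertical discs of \cite{CZ11}. Their definition involves no homotopy and no chart.

\begin{definition}
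A \emph{$u$-disc} is a $C^1$ map $j:\Delta\to D$ from a compact connected $C^1$ manifold of dimension $u$, such that $j^{-1}(D^-)=\partial\Delta$ and $Tj\,v\in C^u\setminus\{0\}$ for all $v\ne0$.

A \emph{$cs$-graph} over a relatively open set $V\subset D^{cs}$ is the graph $x=\sigma(\theta,y)$ of a $C^1$ function with $|\sigma|<1$, whose tangent spaces meet $C^u$ only in $0$.

A \emph{$cs$-sheet of degree $k$} is a map $\iota:S\to D$ such that $\pi_{cs}\circ\iota$ is a $k$-fold covering of $D^{cs}$ and $\iota$ sends its local branches onto $cs$-graphs.

We define $s$-discs, $cu$-graphs and $cu$-sheets dually.
\end{definition}

The results of this subsection hold together with their duals.

\begin{lemma}\label{lem:disc}
There is $L>0$ with the following property. For every $u$-disc $j:\Delta\to D$, the manifold $\Delta$ is contractible and $x\circ j$ has exactly one zero. Any two points of $\Delta$ are joined by a path whose image under $j$ has length at most $L$.
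\end{lemma}

\begin{proof}
The case $u=0$ is trivial. Regard $x$ as a section of $j^*\xi_u$. By (C2) and compactness, $|w|\le L_0|w_x|$ on $C^u$ for some $L_0$. Hence $\nabla x:v\mapsto(Tj\,v)_x$ is an isomorphism $T\Delta\to j^*\xi_u$. So $x$ has finitely many zeros, and in an orthonormal frame $x$ is a chart near each of them. For small $\rho>0$ the set $\{|x|\le\rho\}$ is therefore a disjoint union of small balls, one around each zero.

On $\{|x|\ge\rho\}$ the continuous vector field $Y=-(\nabla x)^{-1}(x/|x|)$ satisfies $Y|x|=-1$ and $|Tj\,Y|\le L_0$. Give $\Delta$ a compatible smooth structure and replace $Y$ by a smooth field with $Y|x|<-1/2$ and $|Tj\,Y|<2L_0$. It points inwards along $\partial\Delta$. Following it until $|x|=\rho$ gives a deformation retraction of $\Delta$ onto $\{|x|\le\rho\}$, along paths whose images have length at most $4L_0$. Since $\Delta$ is connected, there is exactly one ball. As $\rho$ can be arbitrarily small, $L=8L_0+1$ works.
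\end{proof}

\begin{lemma}\label{lem:int}
Let $j:\Delta\to D$ be a $u$-disc. It meets a $cs$-graph over $V\supset\pi_{cs}j(\Delta)$ at exactly one point of $\Delta$. For a $cs$-sheet $\iota:S\to D$ of degree $k$, there are exactly $k$ pairs $(q,q')\in\Delta\times S$ with $j(q)=\iota(q')$.
\end{lemma}

\begin{proof}
Since $\Delta$ is contractible, the pullback of the covering $S$ by $\pi_{cs}\circ j$ splits into $k$ copies of $\Delta$. In both statements it is therefore enough to consider a section $\sigma$ of $j^*\xi_u$ which is locally the pullback of a $cs$-graph, and to show that $x-\sigma$ has exactly one zero. We may assume $u>0$.

Trivialise $j^*\xi_u$ and orient $\Delta$ by $\nabla x$. By Lemma \ref{lem:disc} the Brouwer degree of $x$ is $1$. On $\partial\Delta$ we have $|x|=1>|\sigma|$, so the homotopy $x-t\sigma$ shows that $x-\sigma$ has degree $1$ too.

At a zero of $x-\sigma$, write the tangent space of the graph as $\{w_x=A(w_\theta,w_y)\}$. The derivative of $x-\sigma$ there is the map for $t=1$ in the family
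\[
v\mapsto w_x-tA(w_\theta,w_y),\qquad w=Tj\,v,\quad t\in[0,1].
\]
For $t=0$ this is $\nabla x$. If for some $t>0$ it vanished on $v\neq0$, then $(w_\theta,w_x/t,w_y)$ would be a nonzero vector tangent to the graph. By (C3) this vector lies in $C^u$, which is impossible. So every zero is nondegenerate with sign $+1$, and there is exactly one.
\end{proof}

\begin{corollary}\label{cor:sec}
Let $B\subset\Lambda$ be open. A $cs$-graph over $D^{cs}|_B$ and a $cu$-graph over $D^{cu}|_B$ intersect transversally, along the image of a $C^1$ section of $D$ over $B$.
\end{corollary}

\begin{proof}
Fix $\theta\in B$. The nonzero tangent vectors of $y\mapsto(\theta,\sigma(\theta,y),y)$ have $v_\theta=0$ and are not in $C^u$. By (C4) they are in $C^s$, so this map is an $s$-disc. It is transverse to the $cu$-graph, and by Lemma \ref{lem:int} meets it once. The implicit function theorem completes the proof.
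\end{proof}

\section{Cone conditions for maps and main theorems}\label{sec:main}

Let $D$ be a ch-set with cones. Let $f:O\to E$ be a $C^1$ map on an open set $O\subset E$, such that
\[
R=\{z\in O\cap D: f(z)\in D\}
\]
is compact and nonempty. Only a neighbourhood of $R$ matters, so $f$ may come from a map of any manifold which contains a neighbourhood of $D$.

\begin{definition}
The \emph{block condition} is $R\cap D^-=\emptyset$ and $f(R)\cap D^+=\emptyset$. The \emph{cone condition} is that for $z\in R$ and $0\ne v\in T_zE$,
\[
v\in C^u\ \Longrightarrow\ Tf\,v\in(C^u)^\circ,\qquad Tf\,v\in C^s\ \Longrightarrow\ v\in(C^s)^\circ.
\]
\end{definition}

Both conditions are assumed throughout this section. Let $R_n$ be the set of $z$ with $z,f(z),\dots,f^{n-1}(z)\in R$, and let $W^s=\bigcap_nR_n$. Let $\hat W^u$ and $\hat K$ be the spaces of backward orbits $(z_n)_{n\le0}$ and of full orbits $(z_n)_{n\in\mathbb Z}$ in $D$, with the product topology. Their images under projection to $z_0$ are denoted by $W^u$ and $K$. Thus $K$ is the maximal invariant set in $D$. All these spaces are compact.

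\subsection{The two degrees}
On $R_n$, $n\geq1$, put $(a,b)=(\id,f^n)$. In dual statements we put $(a,b)=(f^n,\id)$ instead. The block and cone conditions give the following two properties and their duals.
\begin{itemize}
\item[(P1)] On $R_n$ we have $|x\circ a|<1$ and $|y\circ b|<1$. Near each of its points, $R_n$ is defined by the inequalities $|y\circ a|\le1$ and $|x\circ b|\le1$ alone.
\item[(P2)] If $v\ne0$ and $Ta\,v\in C^u$, then $Tb\,v\in(C^u)^\circ$.
\end{itemize}
A \emph{$u$-component of level $n$ over $w\in D^{cs}$} is a connected component of the set $\{z\in R_n:\pi_{cs}a(z)=w\}$. Dually we have $s$-components over points of $D^{cu}$. For a $cs$-graph $\sigma$ over $D^{cs}$ let
\[
S_n(\sigma)=\{z\in R_n: b(z)\in\gr\sigma\}.
\]
By (C2) the zero function is a $cs$-graph. We write $S_n=S_n(0)=\{z\in R_n:x(f^n(z))=0\}$. Its dual is $U_n=\{z\in R_n:y(z)=0\}$.

\begin{lemma}\label{lem:cross}
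The following statements and their duals hold.
\begin{enumerate}
\item There are finitely many $u$-components of level $n$ over $w$, and $b$ restricts to a $u$-disc on each.
\item The map $a:S_n(\sigma)\to D$ is a $cs$-sheet, and $S_n(\sigma)$ has exactly one point in each $u$-component of level $n$.
\item The map $r_n:R_n\to S_n$ which sends each $u$-component to its point in $S_n$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
We use only (P1) and (P2), so the dual proofs are the same.

(1) If $v\ne0$ lies in the kernel of $T(\pi_{cs}\circ a)$, then $Ta\,v\in C^u$ by (C1), so $Tb\,v\in(C^u)^\circ$. By (C2) the map $v\mapsto(Tb\,v)_x$ is injective on this kernel. Counting dimensions, it is an isomorphism and $\pi_{cs}\circ a$ is a submersion. In particular $1$ is a regular value of $|x\circ b|^2$ on each fibre. By (P1) the fibre in $R_n$ is a compact $u$-manifold with boundary $\{|x\circ b|=1\}$.

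(2) Lemma \ref{lem:int} gives one point in each component. At this point the $u$-disc is transverse to $\gr\sigma$. By the implicit function theorem and (P1), $\pi_{cs}\circ a:S_n(\sigma)\to D^{cs}$ is a local $C^1$ diffeomorphism. It is a finite covering because $S_n(\sigma)$ is compact. If $v\neq0$ is tangent to $S_n(\sigma)$, then $Tb\,v$ is tangent to $\gr\sigma$, so $Ta\,v\notin C^u$ by (P2). Also $|x\circ a|<1$.

(3) Choose disjoint open neighbourhoods $O_i\subset R_n$ of the components over $w_0$. For $w$ near $w_0$, compactness puts each component over $w$ inside one $O_i$. Each $O_i$ contains exactly one point of $S_n$ over $w$, and this point depends continuously on $w$. By (2) it is the value of $r_n$ on the part of $O_i$ over $w$.
\end{proof}

We define $d_u$ and $d_s$ as the degrees of the sheets $S_1$ and $U_1$. They are positive, since $R\ne\emptyset$. Explicitly, put $Z=\{z\in R: y(z)=0,\ x(f(z))=0\}$. Then $p$ and $p\circ f$ are coverings $Z\to\Lambda$, and for any $\theta_0\in\Lambda$
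\begin{equation}\label{eq:deg}
d_u=\#\{z\in Z:p(z)=\theta_0\},\qquad d_s=\#\{z\in Z:p(f(z))=\theta_0\}.
\end{equation}

\begin{lemma}\label{lem:tree}
Each $u$-component of level $n$ contains exactly $d_u$ of the $u$-components of level $n+1$. For each $s$-component of level $n$, exactly $d_s$ of the $s$-components of level $n+1$ are mapped into it by $f$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cross}(2) we may count points of $S_{n+1}$ and $U_{n+1}$. A point $z$ of a $u$-component $\Delta$ lies in $S_{n+1}$ exactly when $f^n(z)\in S_1$. Apply Lemma \ref{lem:int} to the $u$-disc $f^n|\Delta$ and the sheet $S_1$. For an $s$-component $\Delta$, the points of $U_{n+1}$ mapped into $\Delta$ are the $z\in U_1$ with $f(z)\in\Delta$. Apply the dual lemma to the $s$-disc $\Delta$ and the sheet $f|U_1$.
\end{proof}

\begin{lemma}\label{lem:pi1}
The set $R$ has finitely many components, and they are path connected. If $d_u=1$ or $d_s=1$, then $R$ is connected. If $R$ is connected and $i:R\to D$ is the inclusion, then
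\[
d_u=[\pi_1(D):i_*\pi_1(R)],\qquad d_s=[\pi_1(D):f_*\pi_1(R)].
\]
\end{lemma}

\begin{proof}
The retraction $r_1:R\to S_1$ has path connected fibres. So the components of $R$ are the preimages of those of the covering space $S_1$, and are path connected. Since $\pi_{cs}\circ a=\pi_{cs}\circ a\circ r_1$, the groups $\pi_1(R)$ and $\pi_1(S_1)$ have the same image in $\pi_1(D^{cs})\cong\pi_1(D)$. For a connected covering the index of this image is the degree. The argument for $d_s$ is dual.
\end{proof}

\subsection{The invariant splitting}
Let $C^{cu}$ be the complement of $(C^s)^\circ$. By the cone condition, $Tf$ maps nonzero vectors of $C^{cu}$ to vectors outside $C^s$. In this subsection $C$ is either $C^u$ or $C^{cu}$. We put
\begin{align*}
G_0&=\{v_\theta=0,\ v_y=0\},& F_0&=\{v_x=0\}&&\text{for }C=C^u,\\
G_0&=\{v_y=0\},& F_0&=\{v_\theta=0,\ v_x=0\}&&\text{for }C=C^{cu}.
\end{align*}
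In both cases $G_0$ and $F_0$ are complementary, $G_0\subset C$, $F_0\cap C=0$, and $Tf(C\setminus0)\subset C^\circ$ over $R$. By compactness there is $\epsilon\in(0,1)$ such that for every nonzero $w\in C$ over $R$,
\begin{equation}\label{eq:ball}
|Tf\,w|\ge\epsilon|w|\qquad\text{and}\qquad \{q:|q-Tf\,w|\le\epsilon|Tf\,w|\}\subset C^\circ.
\end{equation}

\begin{lemma}\label{lem:dom}
There are $A>0$ and $\nu\in(0,1)$ such that for $z\in R_n$, $w\in C_z$ and $v\in T_zE$ with $Tf^nv\notin C^\circ$,
\[
|Tf^nv|\,|w|\le A\nu^n|Tf^nw|\,|v|.
\]
\end{lemma}

\begin{proof}
Write $v_k=Tf^kv$ and $w_k=Tf^kw$. We may assume $n\ge2$, $w\ne0$ and $v_n\ne0$. Then $v_k\notin C$ for $k<n$.

Suppose that $1\le k\le n$, $t>0$ and $w_{k-1}+tv_{k-1}\in C$. This vector is nonzero, because $v_{k-1}\notin C$. Put $q=w_k+tv_k$. The ball \eqref{eq:ball} around $w_k$ misses $-tv_k$, and the one around $q$ misses $tv_k$. Thus $|q|>\epsilon|w_k|$ and $|w_k|>\epsilon|q|$, whence
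\begin{equation}\label{eq:t}
t|v_k|\le|q|+|w_k|\le(2/\epsilon)\min(|q|,|w_k|).
\end{equation}
With $\kappa=1+\epsilon^2/2$, it follows from \eqref{eq:ball} and \eqref{eq:t} that $w_k+\kappa tv_k\in C$.

For $t_1=\epsilon|w_1|/|v_1|$ we have $w_1+t_1v_1\in C$. By induction $w_{n-1}+\kappa^{n-2}t_1v_{n-1}\in C$. Now \eqref{eq:t} with $k=n$ gives $\kappa^{n-2}t_1|v_n|\le(2/\epsilon)|w_n|$. Since $t_1\ge\epsilon^2|w|/(\max_R\|Tf\|\,|v|)$, the lemma holds with $\nu=1/\kappa$.
\end{proof}

\begin{lemma}\label{lem:planes}
Let $n_i\to\infty$.
\begin{enumerate}
\item For $z\in W^s$, the set $F(z)=\{v:Tf^nv\notin C^\circ\text{ for all }n\ge0\}$ is a subspace of dimension $\dim F_0$. Suppose that $R_{n_i}\ni z_i\to z$ and that $P_i\subset T_{z_i}E$ are subspaces of this dimension with $Tf^{n_i}P_i\cap C^\circ=\emptyset$. Then $P_i\to F(z)$.
\item For $\hat z\in\hat W^u$, the set $G(\hat z)=\bigcap_{n\geq0}Tf^n(C_{z_{-n}})$ is a subspace of dimension $\dim G_0$. Suppose that orbit segments in $D$, indexed by $-n_i,\dots,0$, converge to $\hat z$ at each fixed index. Suppose that $P_i\subset C$ are subspaces of dimension $\dim G_0$ at their initial points. Then $Tf^{n_i}P_i\to G(\hat z)$.
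\end{enumerate}
In particular $F$ and $G$ are continuous, $F\cap C=0$, $Tf(F)\subset F$ and $Tf(G)=G$.
\end{lemma}

\begin{proof}
(1) Since $C^\circ$ is open and forward invariant, every limit $P$ of the $P_i$ lies in $F(z)$. Such sequences exist: take $z_i=z$ and $P_i\subset(Tf^{n_i})^{-1}F_0$. It remains to prove that $F(z)=P$. We have $F(z)\cap C=0$, so $P$ is complementary to $G_0$. Write $v\in F(z)$ as $v'+w$ with $v'\in P$ and $w\in G_0$. If $w\ne0$, then by Lemma \ref{lem:dom} both $Tf^nv$ and $Tf^nv'$ are $o(|Tf^nw|)$. This is absurd, as their difference is $Tf^nw$.

(2) By \eqref{eq:ball}, $Tf^n$ is bounded below on $C$. As $C$ is closed, every limit $P$ of $Tf^{n_i}P_i$ lies in $G(\hat z)$ and has dimension $\dim G_0$. Such sequences exist: take $P_i=G_0$. Since $P\subset C$, it is complementary to $F_0$. Write $w\in G(\hat z)$ as $w'+v$ with $w'\in P$ and $v\in F_0$. Choose preimages $w_n,w_n'\in C_{z_{-n}}$ of $w,w'$ under $Tf^n$, and put $v_n=w_n-w_n'$. Then $Tf^nv_n=v\notin C^\circ$. Two applications of Lemma \ref{lem:dom} give
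\[
|v|\,|v_n|\le|v|(|w_n|+|w_n'|)\le A\nu^n(|w|+|w'|)\,|v_n|.
\]
For large $n$ this forces $v=0$.
\end{proof}

We write $E^{cs}$ and $E^u$ for the spaces $F$ and $G$ of the cone $C^u$. We write $E^s$ and $E^{cu}$ for those of $C^{cu}$. Over $\hat K$ we put $E^c=E^{cs}\cap E^{cu}$. Note that $E^s\subset C^s$ and $E^{cu}\cap C^s=0$.

\begin{lemma}\label{lem:split}
Over $\hat K$ there is a continuous invariant splitting $TE=E^u\oplus E^c\oplus E^s$, with dimensions $u,c,s$. For large $n$, at every point,
\[
\|Tf^n|E^s\|<\|Tf^n|E^c\|_m,\qquad \|Tf^n|E^c\|<\|Tf^n|E^u\|_m.
\]
\end{lemma}

\begin{proof}
By dimensions, $TE=E^u\oplus E^{cs}=E^{cu}\oplus E^s$. We claim that $E^s\subset E^{cs}$. Otherwise there is $v\in E^s\setminus E^{cs}$, and since $\dim E^s\le\dim E^{cs}$, also $w\in E^{cs}\setminus E^s$. Some iterate of $v$ lies in $(C^u)^\circ$, so $|Tf^nw|/|Tf^nv|\to0$ by Lemma \ref{lem:dom}. Some iterate of $w$ lies in $(C^{cu})^\circ$, so the reciprocal also tends to $0$. This contradiction proves the claim. It follows that $E^{cs}=E^c\oplus E^s$. The inequalities are instances of Lemma \ref{lem:dom}.
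\end{proof}

\subsection{Main theorems}
So far we have assumed nothing about rates. The first theorem needs expansion, but only on the invariant set.

\begin{definition}
The \emph{expansion condition} is that for some $k\ge1$, all $z\in K$ and all $0\ne v\in T_zE$,
\[
v\in C^u\ \Longrightarrow\ |Tf^kv|>|v|,\qquad Tf^kv\in C^s\ \Longrightarrow\ |Tf^kv|<|v|.
\]
\end{definition}

\begin{theorem}\label{th:main}
Suppose that $f$ satisfies the block, cone and expansion conditions.
\begin{enumerate}
\item The projections $W^s\to D^{cs}$ and $\hat W^u\to D^{cu}$ are locally trivial bundles, with fibres $\Sigma_{d_u}$ and $\Sigma_{d_s}$. Their local leaves are $cs$-graphs tangent to $E^{cs}$ and $cu$-graphs tangent to $E^{cu}$, respectively.
\item The projection $\hat K\to\Lambda$ is a locally trivial bundle with fibre $\Sigma_{d_u}\times\Sigma_{d_s}$. Its local leaves are $C^1$ sections of $D$ tangent to $E^c$. The inequalities \eqref{eq:nh} hold with $E^c$ in place of $TK$.
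\item The following are equivalent:
\begin{enumerate}
\item[(a)] $K$ is a topological manifold on which $f$ is injective;
\item[(b)] $d_u=d_s=1$;
\item[(c)] $K$ is a NHIM, and $K=\chi(\Lambda)$ for a $C^1$ section $\chi:\Lambda\to\operatorname{int}D$.
\end{enumerate}
In this case $W^s$ and $W^u$ are $C^1$ graphs over $D^{cs}$ and $D^{cu}$, which meet transversally along $K$. Forward orbits in $W^s$ and backward orbits in $W^u$ converge to $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: uniform rates.} The compact sets $f^N(R_{2N})$ decrease to $K$. So for large $N\geq k$ the inequalities of the expansion condition hold on $f^N(R_{2N})$, with a uniform margin. An orbit segment in $D$ lies in this set except for its first and last $N$ points. The remaining steps change lengths by a bounded factor, from below on $C^u$ by \eqref{eq:ball} and from above in general. Hence there are $A_1,\mu>1$ such that over $R_n$
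\begin{equation}\label{eq:rates}
v\in C^u\Rightarrow|Tf^nv|\ge A_1^{-1}\mu^n|v|,\qquad Tf^nv\in C^s\Rightarrow|Tf^nv|\le A_1\mu^{-n}|v|.
\end{equation}
This also shows that one-sided orbits in $D$ converge to $K$. Together with Lemma \ref{lem:split} it gives the inequalities in (2).

\emph{Step 2: proof of (1).} By Lemma \ref{lem:disc} and \eqref{eq:rates}, a $u$-component of level $n$ has diameter at most $A_1L\mu^{-n}$. For an $s$-component $\Delta$ of level $n$ and $l\le n$, the set $f^l(\Delta)$ has diameter at most $A_1L\mu^{-l}$.

A point of $W^s$ determines a nested sequence of $u$-components. By compactness and the diameter bound, every such sequence comes from exactly one point. In the same way, backward orbits correspond bijectively to sequences of $s$-components $\Delta_n$ with $f(\Delta_{n+1})\subset\Delta_n$. Let $r_n'$ be the dual of $r_n$. Lemma \ref{lem:cross} now gives continuous bijections of compact spaces, hence homeomorphisms,
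\[
W^s\to\varprojlim S_n,\qquad \hat W^u\to\varprojlim U_n.
\]
The bonding maps are $r_n$ and $r_n'\circ f$. They are maps of covering spaces, and by Lemma \ref{lem:tree} they are $d_u$-to-one and $d_s$-to-one.

Over an open ball $B\subset\Lambda$ all these coverings are trivial. We label the branches of $S_n$ and $U_n$ by words of length $n$, so that the bonding maps erase the last letter. This gives the trivialisations, with leaves $\sigma_\alpha$ for $\alpha\in\Sigma_{d_u}$ and $\tau_\beta$ for $\beta\in\Sigma_{d_s}$.

The branches of $S_n$ labelled by the initial words of $\alpha$ converge uniformly to $\sigma_\alpha$. Their tangent spaces are mapped by $Tf^n$ into $\{v_x=0\}$. By Lemma \ref{lem:planes}(1) these spaces converge locally uniformly to $E^{cs}$. Since $E^{cs}\cap C^u=0$, the branches converge locally in $C^1$ and $\sigma_\alpha$ is a $cs$-graph. Likewise, the orbit segments starting on the branches of $U_n$ converge to the backward orbits of the leaf $\tau_\beta$. The tangent spaces of $f^n|U_n$ are images of $\{v_y=0\}$, so Lemma \ref{lem:planes}(2) shows that $\tau_\beta$ is a $cu$-graph tangent to $E^{cu}$.

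\emph{Step 3: proof of (2).} A full orbit is a backward orbit which ends in $W^s$. By Corollary \ref{cor:sec}, the graphs $\sigma_\alpha$ and $\tau_\beta$ meet transversally along a $C^1$ section over $B$. This section is tangent to $E^c$. So the continuous map $\hat K|_B\to B\times\Sigma_{d_u}\times\Sigma_{d_s}$ is a bijection. It is proper, and thus a homeomorphism.

\emph{Step 4: proof of (3).} Clearly (c) implies (a). If (a) holds, then $\hat K$ is homeomorphic to $K$ and so is locally connected. By (2) this gives (b). If (b) holds, all three bundles have one-point fibres. Then $W^s$, $W^u$ and $K$ are $C^1$ graphs, and backward orbits in $D$ are unique. Hence $f|K$ is a bijection of $K$. It is a diffeomorphism because $TK=E^c\subset C^{cu}$, where $Tf$ is injective. Now (2) gives (c).
\end{proof}

Without expansion the invariant set can have interior, but the existence of an invariant section can still be decided.

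\begin{theorem}\label{th:norates}
Suppose that the cones are standard and that $f$ satisfies the block and cone conditions. The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ maps the image of some continuous section $\Lambda\to D$ homeomorphically onto itself;
\item[(b)] $f$ maps the image of some $C^1$ section $\Lambda\to D$ diffeomorphically onto itself;
\item[(c)] for some component $R'$ of $R$, both the inclusion and $f$ induce surjections $\pi_1(R')\to\pi_1(D)$.
\end{enumerate}
In particular, (b) always holds if $\Lambda$ is simply connected.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). A section is a homotopy equivalence $\Lambda\to D$. So under (a), the component of $R$ containing its image satisfies (c).

Assume (c). Restricting $f$ to a neighbourhood of $R'$, we may assume $R=R'$. Then $d_u=d_s=1$ by Lemma \ref{lem:pi1}. We construct an invariant $cs$-graph by an argument which also applies in the dual case. Here $(a,b)$ refers to $n=1$.

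\emph{Step 1: the graph transform.} Let $\mathcal G$ be the set of $cs$-graphs over $D^{cs}$. As the cones are standard, it is defined by $|\sigma|<1$ and $\|\nabla\sigma\|<1$. So $\mathcal G$ is convex, and its $C^0$ closure $\overline{\mathcal G}$ is compact and convex. For $\sigma\in\mathcal G$, Lemma \ref{lem:cross} gives a unique point $z(\sigma,w)\in S_1(\sigma)$ over each $w\in D^{cs}$. The points $a(z(\sigma,w))$ form a graph $\Gamma\sigma\in\mathcal G$.

Let $\sigma_t=(1-t)\sigma_0+t\sigma_1$. By the implicit function theorem $t\mapsto z(\sigma_t,w)$ is $C^1$. Let $v$ be its velocity and $v'=Tb\,v$. Then $Ta\,v\in C^u$ by (C1). By (P2) and compactness there are constants $q<1$ and $M$ with
\[
\|(v'_\theta,v'_y)\|\le q\|v'_x\|,\qquad |v|\le M\|v'_x\|.
\]
Differentiating the equation $b(z(\sigma_t,w))\in\gr\sigma_t$ gives
\[
v'_x-\nabla\sigma_t(v'_\theta,v'_y)=\sigma_1-\sigma_0,
\]
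evaluated at the appropriate point. Hence $|v|\le M(1-q)^{-1}\|\sigma_1-\sigma_0\|_{C^0}$. So $z(\sigma,w)$ is Lipschitz in $\sigma$, uniformly in $w$, and $z$ and $\Gamma$ extend continuously to $\overline{\mathcal G}$. By Schauder's theorem, $\Gamma\sigma=\sigma$ for some $\sigma\in\overline{\mathcal G}$.

\emph{Step 2: smoothness.} Given $w_0$, put $w_{k+1}=\pi_{cs}b(z(\sigma,w_k))$. The points of $\gr\sigma$ over the $w_k$ form a forward orbit in $D$, or a backward orbit in the dual case. This orbit depends continuously on $w_0$.

Choose $\sigma_n\in\mathcal G$ with $\|\Gamma^l\sigma_n-\sigma\|_{C^0}<1/n$ for $0\le l\le n$. The same recursion, applied successively with $\Gamma^{n-1}\sigma_n,\dots,\sigma_n$, gives an orbit segment of length $n$ between $\gr\Gamma^n\sigma_n$ and $\gr\sigma_n$. If the starting values converge to $w_0$, these segments converge to the orbit above. By Lemma \ref{lem:planes}, the tangent spaces of $\Gamma^n\sigma_n$ converge uniformly to $E^{cs}$, or to $E^{cu}$ in the dual case. Hence $\sigma$ is $C^1$. Since $E^{cs}\cap C^u=0$, and $|\sigma|<1$ by (P1), we have $\sigma\in\mathcal G$.

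\emph{Step 3: the intersection.} We now have a $cs$-graph with $\gr\sigma=R\cap f^{-1}(\gr\sigma)$. Dually, we have a $cu$-graph $\tau$ such that $f$ maps $R\cap\gr\tau$ bijectively onto $\gr\tau$. So $f$ is a bijection of $\gr\sigma\cap\gr\tau$. By Corollary \ref{cor:sec} this set is the image of a $C^1$ section. Its tangent spaces lie in $C^{cu}$, where $Tf$ is injective. This proves (b).
\end{proof}

We do not know whether Theorem \ref{th:norates} holds for cones which are not standard.

\section{Verification of the cone conditions and the degrees}\label{sec:ver}

The block condition needs only bounds on the values of $f$. We now discuss the other assumptions.

\subsection{Verification of the cone conditions}
Let $\alpha,\beta,\gamma$ be positive definite quadratic forms on $\xi_u$, $\xi_s$, $T\Lambda$. Put
\[
Q^u(v)=\alpha(v_x)-\beta(v_y)-\gamma(v_\theta),\qquad Q^s(v)=\beta(v_y)-\alpha(v_x)-\gamma(v_\theta).
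\]
The cones $C^u=\{Q^u\ge0\}$ and $C^s=\{Q^s\ge0\}$ are standard and satisfy (C1)--(C4).

\begin{lemma}\label{lem:quad}
Suppose that for some $m>1$ and all nonzero $v$ over $R$,
\[
Q^u(v)\ge0\Rightarrow Q^u(Tf\,v)>mQ^u(v),\qquad Q^s(Tf\,v)\ge0\Rightarrow Q^s(v)>mQ^s(Tf\,v).
\]
Then the cone and expansion conditions hold.
\end{lemma}

\begin{proof}
The cone condition is immediate. By compactness, $Q^u(Tf\,v)\ge\delta|v|^2$ on $C^u$ for some $\delta>0$. Hence $Q^u(Tf^nv)\ge m^{n-1}\delta|v|^2$. Similarly, $Tf^nv\in C^s$ implies $Q^s(v)\ge m^{n-1}\delta|Tf^{n-1}v|^2$.
\end{proof}

These are the cone inequalities of \cite{CZ11}, written for the derivative. The interval test in \cite[Section 5]{CZ11} is a test for this strict form.

For a comparison with \cite[Section 3]{CZ15}, where $\Lambda$ is a torus, we use the notation of that paper. Take $C^u=\{L|(v_\theta,v_y)|\le|v_x|\}$ and its dual, with $L<1$. The inequalities $\mu_{cs,1}<\xi_{u,1}$ and $\mu_{s,1}<\xi_{cu,1}$ give our cone condition, and $\mu_{s,1}<1<\xi_{u,1}$ gives our expansion condition. All of them follow from the rate conditions of order zero. The $C^1$ conclusion of \cite{CZ15} requires in addition the conditions of order one and a $C^2$ map.

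\subsection{Verification of the degrees}
By \eqref{eq:deg}, $d_u$ is the number of $x$ in one ball for which $f(\theta_0,x,0)\in D\cap\{x=0\}$. Often $d_s$ needs no separate check.

\begin{corollary}\label{cor:deg}
Assume the block and cone conditions.
\begin{enumerate}
\item If $d_u=1$ and $f$ is the restriction of a homotopy equivalence of $E$, then $d_s=1$.
\item If $\Lambda$ has nonzero Euler characteristic, then $d_s=d_u$.
\item If $\Lambda$ is simply connected, then $d_u=d_s$ is the number of components of $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (3) follow from Lemma \ref{lem:pi1}, applied in (3) to each component. For (2), compute the Euler characteristic of $Z$ from its two coverings of $\Lambda$.
\end{proof}

By (1), for a homeomorphism of $E$ no covering relation for the inverse is needed. In general the degrees cannot be ignored.

\begin{example}
The solenoid map $(\theta,y)\mapsto(2\theta,\ y/10+e^{2\pi i\theta}/2)$ of $\T\times\mathbb C$, where $\T=\R/\mathbb Z$, satisfies the block, cone and expansion conditions with $u=0$ and $C^s=\{4|v_\theta|\le|v_y|\}$. It has $d_u=1$ and $d_s=2$. The M\"obius strip examples of \cite{CZ15}, given there to show the need for the backward cone condition, also have $d_s=2$. The product of a linear horseshoe with the identity of $\Lambda$ has $d_u=d_s=2$.
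\end{example}

\section{Comparison with classical normal hyperbolicity}\label{sec:class}

For diffeomorphisms, Theorem \ref{th:main} gives access to the classical theory.

\begin{theorem}[{\cite[Theorem 4.1]{HPS}}]\label{th:HPS}
Let $K$ be a NHIM of a $C^r$ diffeomorphism $f$, $r\ge1$. Suppose that for some $n$, at each point of $K$ and for $0\le k\le r$,
\[
\|Tf^n|E^s\|<\|Tf^n|TK\|_m^k,\qquad \|Tf^n|E^u\|_m>\|Tf^n|TK\|^k.
\]
Then $K$ and its local stable and unstable manifolds are $C^r$. The latter are invariantly fibred by $C^r$ discs, tangent at $K$ to $E^s$ and $E^u$.
\end{theorem}

For $r=1$ the hypothesis is \eqref{eq:nh}. So a $C^1$ diffeomorphism which satisfies the assumptions of Theorem \ref{th:main}, with $d_u=d_s=1$, has both fibrations. For larger $r$ no derivative is lost.

Conversely, our assumptions exclude no NHIM, and there is no need to pass to an iterate. The construction below is the usual one, compare \cite{BB}.

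\begin{theorem}\label{th:converse}
A compact set $K$ is a connected NHIM of a $C^1$ diffeomorphism $f$ if and only if, in some $C^1$ coordinates, it is the maximal invariant set in a ch-set with standard cones on which the block, cone and expansion conditions hold and $d_u=d_s=1$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{th:main}. Let $K$ be a connected NHIM. By Gourmelon's theorem \cite{Go}, there is a metric for which \eqref{eq:nh} holds with $n=1$. Identify $K$ with a smooth manifold $\Lambda$. Approximate $E^u$ and $E^s$ by $C^1$ subbundles, identify these with smooth bundles $\xi_u,\xi_s$, and approximate the metrics by smooth ones. An exponential map then gives $C^1$ tubular coordinates in which $K$ is the zero section. Along $K$, the derivative $Tf$ is as close as we wish to a block diagonal map satisfying \eqref{eq:nh} with $n=1$.

Take $C^u=\{\max(|v_\theta|,|v_y|)\le|v_x|\}$ and its dual. The cone condition holds along $K$, and so does expansion in one step for the norm $\max(|v_\theta|,|v_x|,|v_y|)$. Both persist on $\{|x|,|y|\le\rho\}$ for small $\rho$. Since the zero section is invariant, on this set
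\[
|x(f(z))|\ge\mu|x|-\delta|y|,\qquad |y(f(z))|\le\mu^{-1}|y|+\delta|x|,
\]
where $\mu>1$ is fixed and $\delta$ is as small as we wish. This gives the block condition after rescaling the fibres. It also shows that $Z$ is the zero section, so $d_u=d_s=1$ by \eqref{eq:deg}. By Theorem \ref{th:main} the maximal invariant set is the image of a section. It contains $K$, so it equals $K$.
\end{proof}

The cone inequalities of \cite{CZ11} are strict for pairs of distinct points. In the limit they give only weak inequalities for the derivative. We show that this is not enough. The mechanism is the familiar loss of smoothness at equal tangent and normal rates. For a study of a smoothness threshold in another model see \cite{HLW}.

\begin{theorem}\label{th:counter}
There is a real analytic diffeomorphism which satisfies all assumptions of the main theorem of \cite{CZ11}, but whose invariant circle is not a $C^1$ submanifold. In particular the circle is not normally hyperbolic.
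\end{theorem}

\begin{proof}
On $(\R/30\mathbb Z)\times\R^2$ let $f(\theta,x,y)=(g(\theta),\ \tfrac32x+\varphi(\theta),\ \tfrac14y)$, where
\[
g(\theta)=\theta+\frac{\sin2\pi\theta}{4\pi},\qquad \varphi(\theta)=\frac{(1-\cos2\pi\theta)^2}{200}.
\]
Then $\frac12\le g'\le\frac32$, $0\le\varphi\le\frac1{50}$ and $|\varphi'|\le\frac14(\frac32-g')\le\frac14$.

\emph{Atlas and covering relations.} In the terminology of \cite{CZ11}, take the intervals $V_j=(j,j+6)$ and $U_i=(i,i+20)$ for integers $i,j$, with translations as charts, and the forms $x^2-y^2\mp\theta^2$. A cone at a point of $D$ extends by at most $2$ in $\theta$ inside $D$, so some $V_j$ encloses it. The maps $g^{\pm1}$ move points by less than $1$. Every $V_{j'}$ which meets $(j-1,j+7)$ lies in $U_{j-7}$. This gives all the required enclosures. The straight homotopies from $f$ to $(\theta^*,\frac32x,0)$ and from $f^{-1}$ to $(\theta^*,0,4y)$ give the two covering relations.

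\emph{Cone inequalities.} Take two distinct points in a chart, and let $\Theta,X,Y$ be the absolute differences of their coordinates. Suppose first that $Q=X^2-Y^2-\Theta^2\ge0$. Let $\bar g<\frac32$ be the mean of $g'$ between the points, with $\bar g=1$ if $\Theta=0$. Put $\kappa=\frac32-\frac14(\frac32-\bar g)$, so that $\kappa\ge\frac54$ and $\kappa>\bar g$. As $\Theta\le X$, the $x$ coordinates of the images differ by at least $\kappa X$. So the value of the form for the images is at least
\[
\kappa^2Q+(\kappa^2-\bar g^2)\Theta^2+(\kappa^2-\tfrac1{16})Y^2>\tfrac32Q.
\]
Suppose next that $Q'=Y^2-X^2-\Theta^2\ge0$, so $Y>0$. For the preimages, the differences in $\theta$, $x$ and $y$ are at most $2Y$, at most $Y$, and equal to $4Y$. The value of the form is then at least $11Y^2>\frac32Q'$. Thus both cone conditions of \cite{CZ11} hold with $m=\frac32$.

\emph{The circle.} The invariant circle is given by $y=0$ and
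\[
x=w(\theta)=-\sum_{n\ge0}(2/3)^{n+1}\varphi(g^n(\theta)).
\]
We have $w\le0=w(0)$. If the circle were $C^1$, it would therefore be tangent to the $\theta$ axis at $0$. The points $\theta_n=g^{-n}(1/4)$ tend to $0$ geometrically, and $\theta_{n-1}/\theta_n=\frac32(1+O(\theta_n^2))$. Hence $\theta_n=O((2/3)^n)$. On the other hand $w(\theta_n)\le-(2/3)^{n+1}\varphi(1/4)$. So $w(\theta_n)/\theta_n$ stays away from $0$, a contradiction.
\end{proof}

\section{Rotating H\'enon map}\label{sec:henon}

\subsection{Statement of the result}
As in \cite{CZ11}, we consider on $\T\times\R^2$ the diffeomorphism
\[
\bar\theta=\theta+\omega,\qquad \bar x=1+y-ax^2+\varepsilon\cos2\pi\theta,\qquad \bar y=bx,
\]
with $a=0.68$ and $b=0.1$. Put $\varepsilon_*=1+(1-b)^2/(4a)=353/272\approx1.2978$.

\begin{theorem}
For every $\omega$ and every $|\varepsilon|<\varepsilon_*$, the map has a $C^\infty$ normally hyperbolic invariant circle which is a graph over $\theta$. For $\omega=0$ and $|\varepsilon|\ge\varepsilon_*$ it has no such circle.
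\end{theorem}

The rest of the section is the proof. With $z_*=(1-b)/(2a)$, $\zeta=-x-z_*$ and $Y=-y/b-z_*$, the map becomes
\[
\bar\zeta=(1-b)\zeta+a\zeta^2+bY-q,\qquad \bar Y=\zeta,\qquad q=\varepsilon_*+\varepsilon\cos2\pi\theta.
\]
If $\omega=0$, an invariant graph consists of fixed points, and these satisfy $\zeta=Y$ and $a\zeta^2=q$. If $|\varepsilon|\ge\varepsilon_*$, then $q$ vanishes for some $\theta$. The derivative at the fixed point over this $\theta$ has eigenvalues $1,1,-b$, which rules out a normally hyperbolic circle. This proves the second claim.

From now on $q_0=\varepsilon_*-|\varepsilon|>0$, so that $q_0\le q<2.6$.

\subsection{The block condition}
Put $\beta=0.1+0.02Y$ and $X=\zeta+\beta Y$. Then
\[
\bar X=X-0.02Y^2+0.7\zeta^2-q,\qquad \bar Y=\zeta=X-\beta Y.
\]
We take $D=\T\times[0,2.4]\times[-0.4,2.5]$, with $X$ as the unstable and $Y$ as the stable coordinate. An affine change turns the two intervals into $[-1,1]$.

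On $D$ we have $\beta\in[0.092,0.15]$ and $\beta Y\in[-0.0368,0.375]$. So $\bar Y\in[-0.375,2.44]$, and the image misses $D^+$. For $X=0$ we have $\bar X=(0.7\beta^2-0.02)Y^2-q<0$. For $X=2.4$ we have $\bar X-X\ge0.7\cdot2.025^2-0.125-q>0$. The block condition follows.

Moreover $\partial\bar X/\partial X=A$, where $A=1+1.4\zeta\ge0.475$. So $d_u=1$, and $d_s=1$ by Corollary \ref{cor:deg}.

\subsection{The cone and expansion conditions}
Let $\gamma=0.1+0.04Y\in[0.084,0.2]$. On vectors with $v_\theta=0$ the derivative is
\[
\bar v_Y=v_X-\gamma v_Y,\qquad \bar v_X=A\bar v_Y+0.1v_Y.
\]
The slope $r=v_X/v_Y$ is thus mapped to $\bar r=A+0.1/(r-\gamma)$. Let $I=[-5,0.45]$. If $r\notin\operatorname{int}I$, including $r=\infty$, then $\bar r\ge0.455$, so $\bar r\notin I$. We measure vectors by
\[
N^u(v)=|v_X|/(X+q_0),\qquad N^s(v)=|v_X-v_Y|.
\]

\emph{Contraction.} Let $\bar v_Y=1$ and $\bar v_X=\bar r\in I$. Then
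\[
v_X-v_Y=1+10(1-\gamma)(A-\bar r)\ge4.8-8\bar r\ge2(1-\bar r).
\]
So $N^s(v)\ge2N^s(\bar v)$.

\emph{Expansion.} Let $v_X=1$ and $v_Y=t\in[-1/5,20/9]$, which means $r\notin\operatorname{int}I$. Then $\lambda=\bar v_X=A(1-\gamma t)+0.1t>0$. A direct computation gives
\[
\lambda X-\bar X-q=0.7(1-2\gamma t)X^2+2t(0.7\beta\gamma-0.02)XY+(0.02-0.7\beta^2)Y^2.
\]
The right side is nonnegative provided that
\[
t^2(0.7\beta\gamma-0.02)^2\le0.7(1-2\gamma t)(0.02-0.7\beta^2).
\]
For $Y\le1.25$ the left side is at most $5\cdot0.015^2<0.0012$, and the right side is at least $0.7\cdot\frac13\cdot0.009=0.0021$. For $Y\ge1.25$ the left side is at most $5\cdot0.007^2<0.00025$, and the right side is at least $0.7\cdot\frac19\cdot0.00425>0.00033$. Therefore $\lambda X\ge\bar X+q_0$, and so $\lambda(X+q_0)>\bar X+q_0$. Over $R$ this says $N^u(\bar v)>N^u(v)$, and by compactness the ratio is bounded away from $1$.

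\emph{The cones.} For $\delta>0$ let
\[
C^u=\{r\notin\operatorname{int}I,\ |v_\theta|\le\delta N^u(v)\},\qquad C^s=\{r\in I,\ |v_\theta|\le\delta N^s(v)\},
\]
with the zero vectors included. These satisfy (C1)--(C4). The derivative and its inverse preserve $v_\theta$, and on the cones $v_\theta$ contributes only $O(\delta)|v|$ to the other components. For small $\delta$ the strict inequalities above therefore persist. Since $N^u$ grows forwards and $N^s$ grows backwards, the bounds on $v_\theta$ are strictly preserved too. This gives the cone and expansion conditions.

By Theorem \ref{th:main}, the invariant set in $D$ is a NHIM and a $C^1$ graph over $\theta$. The map acts on it as a rotation, so $\|Tf^n|TK\|$ is bounded above and below. Theorem \ref{th:HPS} then applies for every $r$, and the circle is $C^\infty$. \qed

\section{Auxiliary results}\label{sec:aux}

\textbf{Brouwer degree} \cite{Hi}. Let $\Delta$ be a compact oriented manifold of dimension $u$, and let $h:\Delta\to\R^u$ be continuous with no zeros on $\partial\Delta$. Its degree is invariant under homotopies with no zeros on $\partial\Delta$. If $h$ is $C^1$ with nondegenerate zeros, the degree is the sum of the signs of $\det Th$ at the zeros.

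\textbf{Smoothing} \cite{Hi}. Every $C^1$ manifold, with or without boundary, and every $C^1$ vector bundle has a compatible smooth structure.

\textbf{Schauder's theorem.} A continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point.

\end{document}
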